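\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}

\title{Blocking of bistable fronts by a population gradient:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bistable invasion, such as that of {\it Wolbachia} in a mosquito population, can be stopped by a region where the host density increases. Nadin, Strugarek and Vauchelet proved that, for any gradient exceeding the speed of the free wave, a blocked front exists exactly when the width of this region is at least a critical value.

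We give a short proof of their theorem under the same hypotheses. It combines the intermediate value theorem with one comparison for a scalar differential equation, in which the energy is the independent variable. The same tools give the multiplicity and ordering of the blocked fronts. They also show that the population ratio needed for blocking decreases as the gradient gets steeper, which had been observed numerically.
\end{abstract}

\section{Introduction}

Mosquitoes carrying the bacterium {\it Wolbachia} are released in order to limit the transmission of dengue. The infection has bistable dynamics and can spread as a traveling wave, but the wave may stall where the host population becomes denser (see \cite{BT}). If $N(x)$ is the population density, the infection frequency $p$ is modeled by
\begin{equation}\label{eq:model}
\partial_t p-\partial_{xx}p-2\,\partial_x(\log N)\,\partial_x p=f(p),\qquad x\in\RR .
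\end{equation}
By the comparison principle, a stationary solution joining $1$ to $0$ stops every invasion that starts below it. The problem is to decide when such a solution exists.

Nadin, Strugarek and Vauchelet \cite{NSV} solved this problem when $2\,\partial_x\log N$ equals a constant $C$ on $[-L,L]$ and vanishes elsewhere. Their proof is a double shooting. They prescribe the two values $p(\pm L)$, obtain $C$ and $L$ as functions of these values, and study the continuity, monotonicity and boundary behavior of both functions. Sub- and supersolutions then show that blocking persists when $L$ grows, and a compactness argument shows that the least $L$ is attained. Among later works, Eberle \cite{Eberle} gave a variational sufficient condition for blocking by a general compactly supported drift, and Latrach, Vauchelet and Zaag \cite{LVZ} constructed blocked fronts for large $C$ in a model with an additional term. Neither of these results contains the sharp threshold, and we know of no other proof of it.

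Our proof keeps $C$ fixed and has two steps. First, we set $f=0$ outside $[0,1]$ and shoot from the left end of the interval only. A shot then gives a blocked front if and only if its final energy is zero, with no side condition to check. Since energy decreases along each shot, the admissible values of $L$ form a closed half-line or the empty set. Second, we show that this set is not empty. When a front is written as a function of its energy, increasing $C$ contracts it towards the unstable zero of $f$, and contracting the free traveling wave produces a blocked front.

Several ingredients come from earlier work. Matching two orbits in the phase plane across the heterogeneous region is the method of Lewis and Keener \cite{LK}. The family of shots we use appears in \cite[Section 5]{NSV}, where the critical length, once constructed, is expressed through the first time at which their energy vanishes. That paper also writes the energy as a function of $p$, following \cite{BNS}, and we work with the inverse function. Our contribution is to derive the theorem directly from the single shooting, together with the contraction argument. No lemma of \cite{NSV} is used.

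The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:recall} collects elementary facts. The main theorem is proved in Subsections~\ref{subs:shoot} and~\ref{subs:energy}. The rest of Section~\ref{sec:proofs} proves the complementary statements, and Section~\ref{sec:dis} discusses the critical population jump.

\section{Main results}\label{sec:results}

\subsection{Statement of the results}

Let $f:\RR\to\RR$ be Lipschitz and let $F(s)=\int_0^s f$. As in \cite{NSV}, we assume that for some $\theta\in(0,1)$,
\begin{gather*}
f(0)=f(\theta)=f(1)=0,\qquad M:=F(1)>0,\\
f<0\ \text{ on }(0,\theta)\cup(1,+\infty),\qquad f>0\ \text{ on }(\theta,1).
\end{gather*}
We write $c_*>0$ for the speed of the bistable traveling wave (see Section~\ref{sec:recall}).

\begin{definition}
For $C,L>0$, a {\it $(C,L)$-barrier} is a positive, $\mathcal C^1$ and piecewise $\mathcal C^2$ solution of
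\begin{equation}\label{eq:barrier}
p''+C\,\mathbf 1_{[-L,L]}\,p'+f(p)=0\quad\text{on }\RR
\end{equation}
with $p(-\infty)=1$ and $p(+\infty)=0$. The set of pairs $(C,L)$ admitting a barrier is denoted by $\calB(f)$.
\end{definition}

The main theorem is \cite[Theorem 2.4]{NSV}, to which we add the case $C\le c_*$, also treated there.

\begin{theorem}\label{thm:main}
For every $C>c_*$ there is $L_*(C)\in(0,+\infty)$ such that
\[
(C,L)\in\calB(f)\iff L\ge L_*(C).
\]
For $0<C\le c_*$ there is no barrier.
\end{theorem}

The method also gives the description of the barriers in \cite[Proposition 2.6]{NSV}.

\begin{proposition}\label{prop:barriers}
Let $(C,L)\in\calB(f)$.
\begin{enumerate}
\item Every $(C,L)$-barrier satisfies $p'<0$ on $\RR$.
\item If $L>L_*(C)$, there are at least two $(C,L)$-barriers.
\item The $(C,L)$-barriers are strictly ordered, with a least element $p_-$ and a greatest element $p_+$.
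\item The barrier $p_-$ is stable from below and $p_+$ is unstable from above, in the following sense: \eqref{eq:barrier} has weak subsolutions lying strictly below $p_-$ (resp. strictly above $p_+$) and arbitrarily close to it in the uniform norm.
\end{enumerate}
\end{proposition}

Our last statement strengthens \cite[Proposition 2.7]{NSV}, which gives the two limits below and the monotonicity of $L_*$. The monotonicity of $CL_*(C)$ on the whole range of $C$ was observed numerically in \cite{NSV} and left open there.

\begin{proposition}\label{prop:Lstar}
The function $C\mapsto CL_*(C)$, and hence $L_*$, is strictly decreasing on $(c_*,+\infty)$. Moreover,
\[
\lim_{C\to c_*^+}L_*(C)=+\infty,\qquad
\lim_{C\to+\infty}4CL_*(C)=\log\Big(1-\frac{F(1)}{F(\theta)}\Big).
\]
\end{proposition}

\subsection{Biological interpretation}

Across $[-L,L]$ the population density is multiplied by $\exp(CL)$. Theorem~\ref{thm:main} says that a gentle gradient never creates a barrier, whereas a steep one does as soon as this factor reaches $\exp(CL_*(C))$. By Proposition~\ref{prop:Lstar}, a given increase in density is a more effective obstacle when it takes place over a shorter distance.

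\section{Elementary facts on the bistable equation}\label{sec:recall}

Consider $u''+a(x)u'+f(u)=0$, where $a\ge0$ is constant or is the coefficient in \eqref{eq:barrier}. As $f$ is Lipschitz, the Cauchy problem has a unique global solution, which depends continuously on the data and on $C$. We use two facts.

\begin{itemize}
\item[(U)] {\it If $u$ is not constant and $u'(x_0)=0$, then $u''(x_0)=-f(u(x_0))\ne0$.} Otherwise $u$ would have the Cauchy data of a constant solution.

\item[(E)] {\it The energy $\frac12u'^2+F(u)$ has derivative $-au'^2\le0$. If $u$ has a finite limit $\ell$ at $+\infty$ or at $-\infty$, the energy tends to $F(\ell)$ there.} Indeed, the energy is monotone, so $u'^2$ has a limit in $[0,+\infty]$, and this limit is $0$ because $u$ converges.
\end{itemize}

A barrier takes its values in $(0,1)$. Otherwise it would attain a maximum $p(x_0)\ge1$, where (U) gives $p''(x_0)>0$. So the values of $f$ outside $[0,1]$ play no role, and {\bf from now on we take $f=0$ outside $[0,1]$}. Let $\theta_c$ be the zero of $F$ in $(\theta,1)$. Then $F$ decreases on $[0,\theta]$, increases on $[\theta,1]$, and
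\begin{equation}\label{eq:F}
F(s)<0\iff 0<s<\theta_c,\qquad\quad F(s)<M\iff s<1 .
\end{equation}

Finally, $c_*$ is defined by the following classical result (see \cite{FM,AW}). There is a unique $c_*$ for which $\phi''+c_*\phi'+f(\phi)=0$ has a decreasing solution with $\phi(-\infty)=1$ and $\phi(+\infty)=0$, and $c_*>0$ because $M>0$. By (U) we have $\phi'<0$, and by (E) the energy of $\phi$ decreases strictly from $M$ to $0$.

\section{Proofs}\label{sec:proofs}

\subsection{A single shooting argument}\label{subs:shoot}

Fix $C>0$. For $\beta\in[0,1]$, let $u_\beta$ solve
\[
u''+Cu'+f(u)=0,\qquad u(0)=\beta,\quad u'(0)=-\sqrt{2(M-F(\beta))},
\]
and let $E_\beta(x)$ be its energy. This is a continuous function of $(\beta,x)$, nonincreasing in $x$, with $E_\beta(0)=M$. Since $u_1\equiv1$, we have $E_1\equiv M$.

\begin{lemma}\label{lem:shoot}
The $(C,L)$-barriers are exactly the solutions of \eqref{eq:barrier} that equal $u_\beta(\cdot+L)$ on $[-L,L]$ for some $\beta\in[0,1]$ with $E_\beta(2L)=0$. They satisfy $p'<0$.
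\end{lemma}

\begin{proof}
Let $p$ be a barrier. By (E), its energy is $M$ on $(-\infty,-L]$ and $0$ on $[L,+\infty)$. On the first half-line $p'^2=2(M-F(p))>0$, and $p'$ is negative because $p<p(-\infty)$. So $p$ has the stated form, with $\beta=p(-L)$.

Conversely, let $p$ have the stated form. Its energy is $M$ on $(-\infty,-L]$ and $0$ on $[L,+\infty)$, hence nonnegative everywhere. Also $\beta\neq1$, so $p'(-L)<0$. Suppose that $p'(x_0)=0$. By (U), $p(x_0)\in(0,1)$, so the energy at $x_0$ is $F(p(x_0))\in[0,M)$. This forces $x_0>-L$ and $p(x_0)\ge\theta_c$, whence $p''(x_0)=-f(p(x_0))<0$. At the smallest such $x_0$, this contradicts $p'<0$ on $[-L,x_0)$. Thus $p'<0$ on $\RR$.

It follows that $F(p)<M$ on $(-\infty,-L]$ and $F(p)<0$ on $[L,+\infty)$. By \eqref{eq:F}, the decreasing function $p$ has values in $(0,1)$ and $p(L)<\theta_c$. By (E), $F(p(-\infty))=M$ and $F(p(+\infty))=0$. Hence $p(-\infty)=1$ and $p(+\infty)=0$.
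\end{proof}

Set $m(C,L):=\min_{\beta\in[0,1]}E_\beta(2L)$, a continuous function of $(C,L)$. Since $E_1(2L)=M>0$, Lemma~\ref{lem:shoot} and the intermediate value theorem give
\begin{equation}\label{eq:criterion}
(C,L)\in\calB(f)\iff m(C,L)\le0 .
\end{equation}

\subsection{The energy as a variable, and proof of the theorem}\label{subs:energy}

Let $u$ solve $u''+cu'+f(u)=0$ on an interval, with $c>0$, $0<u<1$ and $u'<0$. Its energy $e$ is strictly decreasing, so we can write $u=P(e)$. From
\begin{equation}\label{eq:e}
u'=-\sqrt{2(e-F(u))},\qquad e'=-cu'^2=-2c\,\big(e-F(P(e))\big),
\end{equation}
we get
\begin{equation}\label{eq:P}
P'(e)=\frac{1}{c\sqrt{2\big(e-F(P(e))\big)}} .
\end{equation}
We consider \eqref{eq:P} in the open set $\Omega=\{(e,s):\ 0<s<1,\ F(s)<e\}$, where its right-hand side is positive and $\mathcal C^1$. A {\it $c$-profile} is a solution defined on the closed interval $[0,M]$, with graph in $\Omega$.

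\begin{lemma}\label{lem:profile}
We have $(C,L)\in\calB(f)$ if and only if some $C$-profile $P$ satisfies
\begin{equation}\label{eq:length}
4CL=\int_0^M\frac{de}{e-F(P(e))} .
\end{equation}
\end{lemma}

\begin{proof}
The restriction of a barrier to $[-L,L]$ gives a $C$-profile, and \eqref{eq:length} follows from \eqref{eq:e}. Conversely, given $P$, solve $e'=-2C(e-F(P(e)))$ with $e(0)=M$. By \eqref{eq:length}, $e(2L)=0$. The function $u=P(e)$ satisfies $u'=-\sqrt{2(e-F(u))}<0$, so its energy is $e$, and $u'(u''+f(u))=e'=-Cu'^2$. Hence $u=u_\beta$ with $\beta=P(M)$, and Lemma~\ref{lem:shoot} applies.
\end{proof}

Solutions of \eqref{eq:P} are easy to compare. If $P$ and $Q$ are solutions with constants $c<C$, then $Q'<P'$ wherever $Q=P$. So they meet at most once, and $Q-P$ is positive before the meeting point and negative after it.

\begin{lemma}\label{lem:contract}
A $C$-profile exists if and only if $C>c_*$.
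\end{lemma}

\begin{proof}
The wave $\phi$ gives an increasing bijection $P_*:(0,M)\to(0,1)$ which solves \eqref{eq:P} with $c=c_*$.

Let $\kappa:=c_*/C<1$ and $e_0:=P_*^{-1}(\theta)$. Let $Q$ be the maximal solution of \eqref{eq:P} in $\Omega\cap\{0<e<M\}$ with $c=C$ and $Q(e_0)=\theta$. As $Q$ is increasing, the comparison above shows that $Q(e)$ lies between $\theta$ and $P_*(e)$. Therefore
\[
F(Q(e))\le F(P_*(e))<e .
\]
So the graph of $Q$ cannot approach $\partial\Omega$ at any $e\in(0,M)$, and $Q$ is defined on all of $(0,M)$. The same inequality, inserted in \eqref{eq:P}, gives $Q'\le\kappa P_*'$. Integrating from $e_0$, we find
\[
0<(1-\kappa)\theta\le Q(0^+)<\theta<Q(M^-)\le\theta+\kappa(1-\theta)<1 .
\]
By \eqref{eq:F}, the points $(0,Q(0^+))$ and $(M,Q(M^-))$ belong to $\Omega$. Thus $Q$ extends to a $C$-profile.

Conversely, if $Q$ is a $C$-profile, then $Q-P_*$ is positive near $0$ and negative near $M$. This is excluded by comparison if $C<c_*$, and by uniqueness if $C=c_*$.
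\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:profile} and~\ref{lem:contract}, a barrier exists for some $L$ if and only if $C>c_*$. The function $m(C,\cdot)$ is continuous and nonincreasing, with $m(C,0)=M>0$. So for $C>c_*$, the nonempty set $\{L:\ m(C,L)\le0\}$ is a half-line $[L_*(C),+\infty)$ with $L_*(C)>0$. We conclude by \eqref{eq:criterion}.
\end{proof}

\subsection{Multiplicity and order of the barriers}

\begin{proof}[Proof of Proposition~\ref{prop:barriers}]
Point 1 is part of Lemma~\ref{lem:shoot}.

{\it Point 2.} Since $f=0$ on $(-\infty,0]$, we have $E_0(x)=M\exp(-2Cx)>0$. Thus $\beta\mapsto E_\beta(2L)$ is positive at $0$ and at $1$, and its zero set $Z$ is a compact subset of $(0,1)$. Choose $\beta_*$ with $E_{\beta_*}(2L_*(C))=0$. By Lemma~\ref{lem:shoot}, $u_{\beta_*}'(2L_*(C))<0$, so $E_{\beta_*}(2L)<0$ for $L>L_*(C)$. Hence $Z$ has a point on each side of $\beta_*$.

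{\it Point 3.} Call $\beta\in(0,1)$ {\it admissible} if $u_\beta'<0$ on $[0,2L]$ and $0<u_\beta(2L)<\theta_c$. This is an open condition, and it holds on $Z$. For admissible $\beta$, extend $u_\beta(\cdot+L)$ from $[-L,L]$ to a continuous function $q_\beta$ on $\RR$, using the solutions of $q''+f(q)=0$ with negative slope and with energy $M$ on the left and $0$ on the right. By (U) and (E), $q_\beta$ decreases from $1$ to $0$. The barriers are the $q_\beta$ with $\beta\in Z$.

Let $\beta_1<\beta_2$ be admissible and write $q_i=q_{\beta_i}$. We claim that $q_1<q_2$. If these functions meet on one of the two outer half-lines, they have the same slope there and coincide on that half-line. It therefore suffices to exclude a first contact point $x_0\in(-L,L]$. At such a point the left derivatives satisfy $q_2'\le q_1'<0$, so the energies $e_i=E_{\beta_i}(x_0+L)$ satisfy $e_1\le e_2$. Let $P_i$ be the solution of \eqref{eq:P} given by $q_i$ on $[-L,L]$. Since $P_1(M)<P_2(M)$, uniqueness gives $P_1<P_2$ on $[e_2,M]$. Then
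\[
q_1(x_0)=P_1(e_1)\le P_1(e_2)<P_2(e_2)=q_2(x_0),
\]
a contradiction. The extremal barriers are $p_\pm=q_{\beta_\pm}$, where $\beta_-=\min Z$ and $\beta_+=\max Z$.

{\it Point 4.} As in \cite{NSV}, we use subsolutions with a corner. If $\beta$ is admissible and lies outside $[\beta_-,\beta_+]$, then $E_\beta(2L)>0$. Hence $q_\beta'(L^-)<q_\beta'(L^+)$, and $q_\beta$ is a weak subsolution. By the claim, it lies strictly below $p_-$ if $\beta<\beta_-$, and strictly above $p_+$ if $\beta>\beta_+$. As $\beta\to\beta_\pm$, we have $q_\beta\to p_\pm$ locally uniformly. The convergence is uniform because all these functions decrease from $1$ to $0$.
\end{proof}

\subsection{Dependence on the gradient}

\begin{proof}[Proof of Proposition~\ref{prop:Lstar}]
Let $c_*<c<C$, and let $P$ be the profile of a $(c,L_*(c))$-barrier. We contract $P$ as in Lemma~\ref{lem:contract}. Choose $e_0\in[0,M]$ minimizing $|P-\theta|$. Since $P$ is increasing, $P(e_0)\ge\theta$ if $e_0<M$, and $P(e_0)\le\theta$ if $e_0>0$. Let $Q$ solve \eqref{eq:P} with constant $C$ and $Q(e_0)=P(e_0)$. By comparison, as long as $Q$ exists in $[0,M]$,
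\[
\theta<Q<P\ \text{ for }e>e_0,\qquad P<Q<\theta\ \text{ for }e<e_0 .
\]
So $F(Q)<F(P)$ for $e\ne e_0$. The graph of $Q$ stays in a compact subset of $\Omega$, hence $Q$ is a $C$-profile. Lemma~\ref{lem:profile} gives
\[
4CL_*(C)\le\int_0^M\frac{de}{e-F(Q(e))}<\int_0^M\frac{de}{e-F(P(e))}=4cL_*(c).
\]

Next, fix $L>0$. There is no $(c_*,L)$-barrier, so $m(c_*,L)>0$. By continuity $m(C,L)>0$, that is $L_*(C)>L$, for $C$ close to $c_*$. This proves the first limit.

Finally, $F\ge F(\theta)$ and \eqref{eq:length} give
\[
4CL_*(C)\ge\int_0^M\frac{de}{e-F(\theta)}=\log\Big(1-\frac{F(1)}{F(\theta)}\Big).
\]
The segment $[0,M]\times\{\theta\}$ lies in $\Omega$. By continuous dependence on the parameter $1/C$, the solution of \eqref{eq:P} with $c=C$ and $P(0)=\theta$ is a $C$-profile for large $C$, and it tends uniformly to $\theta$ as $C\to+\infty$. By Lemma~\ref{lem:profile}, the lower bound is attained in the limit.
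\end{proof}

\section{Discussion and extensions}\label{sec:dis}

\subsection{Summary}

Theorem~\ref{thm:main} rests on the sign criterion \eqref{eq:criterion} and on the contraction of one traveling wave. The proof needs no maximum principle for partial differential equations and no derivative of $f$. We have not revisited the other topics of \cite{NSV}, namely the model where $N$ depends on $p$, the time-dependent problem and nonconstant gradients. Nor do we address the conjecture made there that, for generic $f$, there are exactly two barriers when $L>L_*(C)$.

\subsection{The critical population jump}

In \cite[Section 6.3]{NSV}, the quantity
\[
R_c=\Big(1-\frac{F(1)}{F(\theta)}\Big)^{1/4}
\]
is identified as the smallest blocking jump of $N$ in the limit $L\to0$. A statement for gradients of finite width is discussed there under the assumption that $CL_*(C)$ decreases. That assumption can now be removed.

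\begin{corollary}
Fix the population ratio $R=\exp(CL)>1$. If $R\le R_c$, there is no barrier for any $C$. If $R>R_c$, there is $C_R>c_*$ such that a barrier exists if and only if $C\ge C_R$.
\end{corollary}

\begin{proof}
A barrier exists if and only if $C>c_*$ and $CL_*(C)\le\log R$. By Proposition~\ref{prop:Lstar}, $CL_*(C)$ decreases strictly to $\log R_c$. So the set of such $C$ is empty if $R\le R_c$, and is a half-line contained in $(c_*,+\infty)$ otherwise. It is closed because, by \eqref{eq:criterion}, it equals $\{C>0:\ m(C,C^{-1}\log R)\le0\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AW}
D.~G. Aronson and H.~F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
{\it Adv. Math.}, 30:33--76, 1978.

\bibitem{BT}
N.~H. Barton and M.~Turelli.
Spatial waves of advance with bistable dynamics: cytoplasmic and genetic analogues of Allee effects.
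{\it Am. Nat.}, 178:E48--E75, 2011.

\bibitem{BNS}
H.~Berestycki, B.~Nicolaenko and B.~Scheurer.
Traveling wave solutions to combustion models and their singular limits.
{\it SIAM J. Math. Anal.}, 16:1207--1242, 1985.

\bibitem{Eberle}
S.~Eberle.
Front blocking versus propagation in the presence of a drift term in the direction of propagation.
arXiv:1803.03102, 2018.

\bibitem{FM}
P.~C. Fife and J.~B. McLeod.
The approach of solutions of nonlinear diffusion equations to travelling front solutions.
{\it Arch. Rational Mech. Anal.}, 65:335--361, 1977.

\bibitem{LVZ}
S.~Latrach, N.~Vauchelet and H.~Zaag.
Blocking of bistable front propagation: application to {\it Wolbachia} population replacement.
arXiv:2610.13497, 2026.

\bibitem{LK}
T.~J. Lewis and J.~P. Keener.
Wave-block in excitable media due to regions of depressed excitability.
{\it SIAM J. Appl. Math.}, 61:293--316, 2000.

\bibitem{NSV}
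G.~Nadin, M.~Strugarek and N.~Vauchelet.
Hindrances to bistable front propagation: application to {\it Wolbachia} invasion.
{\it J. Math. Biol.}, 76:1489--1533, 2018.
References are to the January 2017 version, arXiv:1701.05381.

\end{thebibliography}

\end{document}
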